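\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\boldsymbol a}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cV}{\mathcal V}
\newcommand{\Sol}{\mathrm{Sol}}

\begin{document}
\title{On the split members of the Calabi--Yau pencil associated to the root lattice $A_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, over all number fields, the smooth members of the Hulek--Verrill pencil whose $7$-adic cohomology splits off a piece of type $(3,0)+(0,3)$. There are exactly three.
\end{abstract}

\section{Introduction}

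This paper concerns the pencil of Calabi--Yau threefolds $X_t$ which compactify
$$(X_1+\dots+X_5)\left(\frac1{X_1}+\dots+\frac1{X_5}\right)=t .$$
Our aim is to find all the members whose middle cohomology breaks up as it does for a sum of modular forms of weights $4$ and $2$.

The pencil lies in the five dimensional family of Hulek and Verrill \cite{HV}. They proved that seven members of that family are modular, among them the nodal fibres $X_1$, $X_9$ and $X_{25}$. For $t\ne0,1,9,25$ the middle cohomology has dimension $12$. Elliptic ruled surfaces account for $8$ dimensions, and there remains a piece $V_t$ with Hodge numbers $(1,1,1,1)$. We say that $V_t$ \emph{splits} if its $7$-adic realization is the orthogonal direct sum of two $\QQ_7$-planes which are stable under an open subgroup of the Galois group. By duality the planes then have Hodge--Tate weights $\{0,3\}$ and $\{1,2\}$.

Point counts of Meyer and Verrill \cite{Me} suggested a splitting at $t=-7$. Candelas, de la Ossa, Elmi and van Straten \cite{COES}, whose parameter is $1/t$, found numerically that $-7$ and $33\pm8\sqrt{17}$ are rank two attractor points, that is, points where the rational Hodge structure splits. See also \cite{Du}. The three Hodge splittings were recently proved by Xiao and Wu \cite{XW} and by Gaiur, Golyshev, Kerr and Pichon-Pharabod \cite{GGKP}. Xiao and Wu also proved that $X_{-7}$ is modular of level $14$. In the converse direction they showed, with a computer, that $-7$ is the only parameter in $\QQ_{31}$ at which the $31$-adic representation splits over $\QQ_{31}$. This settles the case of rational $t$, but says nothing about algebraic numbers with no conjugate in $\QQ_{31}$.

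The new result here is the converse with no restriction on the field. We prove in Theorem~\ref{main} that for every $t\neq0,1,9,25$ in $\overline\QQ$, and even in $\overline\QQ_7$,
\begin{equation}\label{list}
V_t\text{ splits}\iff t\in\{-7,\ 33+8\sqrt{17},\ 33-8\sqrt{17}\}.
\end{equation}
Hence no other smooth member, over any totally real field, is modular by forms of parallel weight. If the Hodge conjecture holds, the list of rank two attractors in \cite{COES} is complete. We do not prove the latter statement unconditionally. Nor do we treat splittings which exist only after extending the coefficient field $\QQ_7$, or the rest of the five dimensional family.

Like Xiao and Wu we argue one residue disc at a time. However, over $\overline\QQ_7$ there are infinitely many discs, each with arbitrarily ramified points. Our treatment is modelled on the work of Raynaud \cite{Ra}, Coleman \cite{Co} and Buium \cite{Bu} on torsion points on curves. We show that a split point must be unramified, and that it is then a root of an explicit polynomial modulo $7$. A congruence modulo $49$ removes the unwanted roots. One of the conditions which appear says that the point is fixed by Dwork's excellent Frobenius lift; compare \cite{BV}, \cite{Fu}. The calculations involve only polynomials of small degree over $\ZZ/49$. They were done by hand, and we give the data needed to repeat them.

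In \S2 we construct a model of the pencil and describe $V_t$. In \S3 we show that the three known splittings are Galois stable. In \S4 we compute the Frobenius at $7$. The discs of good and of bad reduction are treated in \S5 and \S6, and in \S7 we collect the results.

\subsection*{Notation}
\begin{tabular}{ll}
$U$ & $\PP^1\setminus\{0,1,9,25,\infty\}$.\\
$\Delta$ & $(t-1)(t-9)(t-25)$, which is $t^3-1$ modulo $7$.\\
$\partial,\ \theta$ & $d/dt$ and $t\,d/dt$, also for the Gauss--Manin connection.\\
$p,\ v$ & The prime $7$, and the valuation with $v(7)=1$.\\
$K_0,\ \cO_0,\ \sigma$ & A finite unramified extension of $\QQ_7$, its integers, its Frobenius.\\
$[b_0,b_1,\dots]$ & The polynomial with these coefficients, constant term first.
\end{tabular}

\section{The Calabi--Yau varieties}

\subsection{A symmetric model}

Let $P_n$ be the toric variety defined by the Weyl chambers of $A_n$. For $\ba=(a_1,\dots,a_6)$ with $\prod a_i\ne0$ and all sums $\sum\pm\sqrt{a_i}$ nonzero, let $Y_{\ba}\subset P_5$ be the closure of
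$$\sum_{i=1}^6X_i=\sum_{i=1}^6a_i/X_i=0.$$
It is birational to the threefold $X_{\ba}$ of \cite[Lemma 3.4]{HV}. For the pencil $\ba=(1,1,1,1,1,t)$ we use the closure $\mathcal Y\subset P_6$ of
$$X_1+\dots+X_5+X_6=0,\qquad X_1^{-1}+\dots+X_5^{-1}+X_7^{-1}=0,$$
with the map $t=X_6/X_7$ to $\PP^1$.

\begin{lemma}\label{model}
Over $\ZZ[1/30]$ the map $\mathcal Y\to\PP^1$ is smooth over $U$, is semistable at $0$ and $\infty$, and has only nondegenerate critical points over $1,9,25$. Each $Y_{\ba}$ is a smooth Calabi--Yau threefold with $b_3=12$.
\end{lemma}
\begin{proof}
The toric orbits correspond to ordered partitions of the indices. On an orbit, the first equation keeps only its terms from the first block which it meets, and the second keeps only its terms from the last block which it meets. If these blocks differ, the equations involve separate variables and cut out a smooth subscheme of codimension $2$, possibly empty. When $6$ and $7$ lie in one block, this remains true with $t$ fixed.

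If the two blocks agree, then this block contains $1,\dots,5$. If it also contains $6$ or $7$, one equation can be solved for that variable, and smoothness is clear. Otherwise a singular point would have all $X_i=\pm1$ and $X_1+\dots+X_5=0$, which is impossible over $\ZZ[1/30]$. Moreover, such an orbit is either the open one or lies over $t=0$.

Thus $\mathcal Y$ is transversal to all orbits. In each chart $t^{\pm1}$ is a product of distinct coordinates, which gives semistability. The remaining critical points lie in the open orbit, and are described in \cite[Lemma 3.7, Proposition 3.8]{HV}.

The same argument shows that $Y_{\ba}$ is smooth. The function $(\sum X_i)(\sum a_i/X_i)$ has a simple pole on every toric divisor. So the residue $\omega$ of the invariant form divided by this function vanishes nowhere. Finally $b_3=12$ by \cite{Ba} and \cite[Proposition 4.8]{HV}.
\end{proof}

\subsection{The Picard--Fuchs equation}

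Put $b(n)=1/n!^2$ for $n\ge0$ and $b(n)=(-1-n)!^2$ for $n<0$. Integration over the compact torus gives the usual period of $\omega$,
\begin{equation}\label{period}
u(\ba)=\sum\prod_{i=1}^6b(k_i)a_i^{k_i}\qquad\Big(k_1,\dots,k_5\ge0,\ \ \sum_{i=1}^6 k_i=-1\Big).
\end{equation}
Over any smooth connected algebraic base, the flat bundle generated by $\omega$ is an irreducible complex subvariation of Hodge structure. This follows from \cite[Proposition 1.13]{De1}, as $h^{3,0}=1$. So a differential operator which kills one nonzero period kills $\omega$. With $\theta_i=a_i\partial/\partial a_i$, we get from (\ref{period})
\begin{equation}\label{gkz}
\textstyle\sum\theta_i\omega=-\omega,\qquad a_i^{-1}\theta_i^2\omega=a_j^{-1}\theta_j^2\omega .
\end{equation}
On the pencil, the operator of \cite{Ve2}, \cite[\S3.1]{COES} which kills $u(t)$, and hence $\omega$, takes the self-adjoint form
$$\cL=\partial^2\alpha\,\partial^2+\partial\beta\,\partial+t-5,\qquad \alpha=t^2\Delta,\quad\beta=t(5t^2-98t+285).$$
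Its exponents are $0,0,1,1$ at $0$, they are $0,1,1,2$ at $1,9,25$, and they are $1,1,1,1$ at $\infty$. Its solutions carry the pairing
\begin{equation}\label{pairing}
\{y,z\}=\alpha(yz'''-y'z''+y''z'-y'''z)+\alpha'(yz''-y''z)+\beta(yz'-y'z).
\end{equation}
Let $V$ be the flat bundle on $U$ generated by $\omega$. The group $S_5$ acts on $\omega$ by a character $\epsilon$.

\begin{lemma}\label{V}
The bundle $V$ has basis $\omega,\theta\omega,\theta^2\omega,\theta^3\omega$ and Hodge numbers $(1,1,1,1)$. It is the $\epsilon$-isotypic part of $H^3$. At every point of $U$ we have $\theta_5\omega\notin V$.
\end{lemma}
\begin{proof}
We first check that $\cL$ is irreducible. The local monodromies are unipotent. A subsystem of rank one would give a rational solution with no poles which vanishes at $\infty$. One of rank two would have a rational Wronskian with at most one simple pole and with a triple zero at $\infty$. Both are impossible, and rank three is excluded by duality. This gives the basis. The monodromy at $\infty$ is a single Jordan block, which gives the Hodge numbers. In particular $\theta^2\omega\notin F^2$.

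Suppose that $\theta_1\omega,\dots,\theta_5\omega$ agree modulo $F^3$ at some $t\in U$. Then $\theta_1\omega\equiv-\theta_6\omega/5$ by (\ref{gkz}). The maps induced by the $\theta_i$ on $\mathrm{Gr}_F$ commute, so $\theta_1^2\omega\equiv\theta_6^2\omega/25$ modulo $F^2$. Now (\ref{gkz}) gives $t=25$, a contradiction. Hence $H^{2,1}$ and $H^{1,2}$ each contain the four dimensional standard representation twisted by $\epsilon$. Since $b_3=12$, the remaining claims follow.
\end{proof}

So $V$ has $\ell$-adic realizations over $\QQ$, and its cup product is a constant multiple of (\ref{pairing}). The four dimensional piece defined in \cite[\S5]{HV} contains $\omega$, so the birational map identifies it with $V$.

\section{Three split fibres}

The argument in this section is the crossing argument of \cite{XW} and \cite{GGKP}, and the involution $w$ below appears in \cite{XW}. We give a proof because we need Galois stability at all three points.

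\begin{proposition}\label{exist}
For $t=-7$ and $t=33\pm8\sqrt{17}$, the space $V_t$ contains a rational Hodge structure of type $(3,0)+(0,3)$ whose $\ell$-adic realizations are Galois stable.
\end{proposition}
\begin{proof}
On the smooth locus of the family $\ba=(1,1,1,1,r,t)$, let $M$ be the $\epsilon$-isotypic part of $H^3$ for $S_4$. By the proof of Lemma~\ref{V} it has rank $6$, and the irreducible subsystem generated by $\omega$ has rank at least $5$. This subsystem meets its complex conjugate, so it is real and has even rank. Hence it equals $M$.

Put $s_\pm=(\sqrt t\pm\sqrt r)^2$. The involution
$$w(t,r)=\big(64t/(t-r)^2,\ 64r/(t-r)^2\big)$$
sends $s_\pm$ to $64/s_\mp$, and so preserves the smooth locus. The series $u(1,1,1,1,0,s)$ is a period of the $A_3$ pencil of K3 surfaces \cite{Ve1}. It satisfies the irreducible equation
$$\big(s^2(\theta_s+1)^3-2s(2\theta_s+1)(5\theta_s^2+5\theta_s+2)+64\theta_s^3\big)y=0,\qquad\theta_s=s\,d/ds,$$
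which is preserved by $y(s)\mapsto\hat y(s)=s^{-1}y(64/s)$. For a solution $y$ and small $r$, put
$$\Pi_y(t,r)=\sum_{k\ge0}\frac{r^k}{k!^2}(\partial t\partial)^ky(t)
=\frac1\pi\int_{s_-}^{s_+}\frac{y(s)\,ds}{\sqrt{(s-s_-)(s_+-s)}} .$$
For the series just mentioned this is the period (\ref{period}). By continuation in $t$, every $\Pi_y$ is a period. The substitution $s\mapsto64/s$ gives $\Pi_{\hat y}=\pm(t-r)^{-1}\Pi_y\circ w$.

Since $M$ is irreducible, there is therefore a flat isomorphism $\iota:M\to w^*M$ taking $\omega$ to $(t-r)^{-1}w^*\omega$. By Schur's lemma it is unique up to a scalar. So after scaling it is rational and preserves the Hodge structures, and its $\ell$-adic realizations are Galois equivariant up to a character.

Now $w(-7,1)=(-7,1)$, and $w(t,1)=(1,1/t)$ if $t^2-66t+1=0$. Both lines $r=1$ and $t=1$ carry a copy of $V$. Pulling the appropriate copy back by $\iota$ gives a second four dimensional subspace $V'\subset M_{(t,1)}$. It contains $\omega$ and the derivative of $\omega$ along the curve $(t-r)^2=64r$, respectively $(t-r)^2=64t$. This curve is transversal to $r=1$, so $V'\ne V_t$ by Lemma~\ref{V}. Thus $V_t\cap V'$ is a proper Galois stable Hodge substructure of $V_t$ containing $\omega$. Its dimension is even, and so equals $2$.
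\end{proof}

\section{Computing the Frobenius}

\subsection{Frobenius on solutions}

At $c=1,9,25$ the family of Lemma~\ref{model} becomes semistable after adjoining $\sqrt{t-c}$ and blowing up the nodes. Thus every smooth fibre over a finite extension of $\QQ_7$ has, after at most a quadratic extension, a log smooth model of Cartier type pulled back from a semistable family. These constructions commute with $S_5$. We use the following standard consequences of log crystalline cohomology and the semistable comparison theorem \cite{HK}, \cite{Fa}, \cite{Ni}.

\begin{itemize}
\item[(a)] $V$ is an overconvergent $F$-isocrystal on $U\otimes\FF_7$. For each lift $\phi$ of Frobenius we have a horizontal isomorphism $\Phi:\phi^*V\to V$ which multiplies the pairing by $p^3$. Different lifts are related by parallel transport. If $x$ is a coordinate at a singular point and $\phi(x)=x^p$, then $\Phi$ extends over that residue disc to the extension of $V$ with nilpotent residue.
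\item[(b)] Let $t\in U(K)$, where $K/\QQ_7$ is finite and large enough, with maximal unramified subfield $K_0$. Let $\Sol$ be the $K_0$-space of solutions of $\cL$ on the residue disc of $t$, allowing $\log x$ if the disc contains a singular point. We identify a flat section $e$ with the solution $\langle e,\omega\rangle$. Then $D_{\rm st}(V_t)$ is $\Sol$, with the Frobenius $F$ induced by $\Phi$ and with a nonzero multiple of $N=d/d\log x$ as monodromy. The comparison with de Rham cohomology is evaluation at $t$, for a branch of the logarithm.
\end{itemize}

\begin{lemma}\label{B}
If $V_t$ splits, then $\Sol$ contains a nondegenerate plane $B$, stable under $F$ and $N$ and with slopes in $[1,2]$, all of whose elements vanish at $t$.
\end{lemma}
\begin{proof}
Take $D_{\rm st}$ of the plane with weights $\{1,2\}$. Weak admissibility bounds its slopes, and $\omega$ lies in the de Rham realization of its orthogonal complement.
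\end{proof}

\subsection{An explicit formula}

It is easier to work with $\Psi=p^3\Phi^{-1}$, which satisfies $\langle\Phi e,\omega\rangle=\langle e,\Psi\omega\rangle$. We are free to rescale $\Psi$ and $F$ by a unit of $\ZZ_7$. Take $\phi(t)=T=t^7$, and put $\eta=t^{-1}\theta^2\omega$. Let $\cV$ be the lattice with basis $\omega,\theta\omega,\eta,\theta\eta$ over the $7$-adic completion of $\ZZ_7[t,1/t\Delta]$.

\begin{proposition}\label{frob}
After rescaling, there are $c_j\in\ZZ_7[t]$ with
$$\Psi\omega\equiv c_0\,\phi^*\omega+pc_1\,\phi^*\theta\omega+p^2c_2\,\phi^*\eta+p^3c_3\,\phi^*\theta\eta\pmod{p^4\phi^*\cV},$$
and
\begin{align*}
c_0&\equiv[0,1,24,41,45,5,22]&&\bmod 49,\\
c_1&\equiv[26,9,23,22,33,34]&&\bmod 49,\\
c_2&\equiv[43,48,43,19,16,20,43,17,19,28,37,23,8,35]&&\bmod 49,\\
c_3&\equiv[2,0,6,0,1,1,1,2,2,4,5,5,3,3]&&\bmod 7.
\end{align*}
\end{proposition}
\begin{proof}
We first find such a formula for the series $u$. On $p\ZZ_p$, Morita's function satisfies $\log\Gamma_p(y)=\sum_{n\text{ odd}}\lambda_ny^n$. Here $\lambda_n$ is integral for $n<7$, and $v(\lambda_n)\ge-1-v(n(n-1))$ otherwise \cite[VII.1.5]{Ro}. From $\Gamma_7(7)^2=720^2$ and $\Gamma_7(14)/\Gamma_7(7)^2=1716=1+5\cdot7^3$ we get
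$$\kappa:=e^{2p\lambda_1}\equiv29\bmod49,\qquad\lambda_3\equiv2\bmod7.$$
Put
$$G(x,y)=\frac{e^{2\lambda_1y}}{\Gamma_p(y)^2}\sum_{r=0}^6\frac{x^r}{(1+y)^2\cdots(r+y)^2}=\sum_{d\geq0}I_d(x)y^d .$$
The bounds on the $\lambda_n$ show that $p^dI_d$ has valuation at least $\min(d,4)$ and at least $d/2$. We have
\begin{align*}
I_0&\equiv[1,1,37,15,4,8,22],& I_1&\equiv[0,47,36,43,16,19,0],\\
I_2&\equiv[0,3,29,11,20,36,14],& I_3&\equiv[3,6,2,6,6,3,3],
\end{align*}
the first three modulo $49$ and the last modulo $7$.

For a polynomial $P(m_1,\dots,m_6)$, let $\langle P\rangle_c$ be the sum of $P(m)\prod b(m_i)\,T^{m_6}$ over $m_1,\dots,m_5\ge0$ with $\sum_{i=1}^6m_i=-1-c$. For $0\le r<p$ we have
$$b(r+pm)=\Gamma_p(1+r+pm)^{-2}p^{-2m}b(m),$$
with an extra factor $p^{-2}$ when $m<0$. Substituting $k_i=r_i+pm_i$ in (\ref{period}) gives
\begin{equation}\label{dwork}
\kappa^{-1}u(t)=\sum_{c\ge0}(\kappa p^2)^c\Big\langle\operatorname{coeff}_{x^{7c+6}}\ G(tx,pm_6)\prod_{i=1}^5G(x,pm_i)\Big\rangle_c .
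\end{equation}

The brackets are symmetric in $m_1,\dots,m_5$. Writing $\theta$ for $T\,d/dT$ here, and $e_i$ for the unit vectors, they satisfy
\begin{gather*}
\langle m_6P\rangle_c=\theta\langle P\rangle_c,\qquad
\langle m_6^2P\rangle_c=T\langle P(m+e_6)\rangle_{c+1},\\
\langle m_i^2P\rangle_c=\langle P(m+e_i)\rangle_{c+1}\quad(i\le5),\\
(6-j)\langle m_1\cdots m_j\rangle_c=-\langle m_1\cdots m_{j-1}(1+c+m_6+m_1+\dots+m_{j-1})\rangle_c\quad(j\le5).
\end{gather*}
By induction, if $P$ is a monomial and $n=\deg P+2c$, then $\langle P\rangle_c$ is obtained from $u(T)$ by an operator in $\ZZ_7[T,d/dT]$ of order and degree at most $n$. With $z=\langle1\rangle_1=T^{-1}\theta^2u$ we find
\begin{align*}
\langle m_1\rangle_0&=-\tfrac15(u+\theta u),&
\langle m_1m_2\rangle_0&=\tfrac1{20}\big(u+2\theta u+(T-5)z\big),\\
\langle m_1\rangle_1&=-\tfrac15(2z+\theta z),&
\langle m_1m_2m_3\rangle_0&=-\tfrac1{60}\big(u+3\theta u+(4T-21)z+(T-13)\theta z\big).
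\end{align*}
Reducing an operator of order $n$ modulo $\cL$ introduces at worst the denominator $\alpha(T)^n$, while its coefficient in (\ref{dwork}) has valuation at least $n/2$. So (\ref{dwork}) expresses $u(t)$ in terms of $u,\theta u,z,\theta z$ at $T$, with integral overconvergent coefficients.

Only $n\le3$ contributes modulo $p^4$. Put $J_0=I_0+\kappa^{-1}x^7(I_2+7I_3)$ and $J_1=I_1+x^7I_3$, and
\begin{gather*}
P_j=\operatorname{coeff}_{x^6}I_0^{5-j}I_1^j\cdot I_0(tx),\qquad Q_j=\operatorname{coeff}_{x^6}I_0^{5-j}I_1^j\cdot I_1(tx),\\
R_{jk}=\kappa\operatorname{coeff}_{x^{13}}J_0^{5-j}J_1^j\cdot J_k(tx).
\end{gather*}
Collecting terms gives, to the stated precision,
\begin{align*}
c_0&\equiv P_0-7P_1,\\
c_1&\equiv Q_0-P_1+7(P_2-Q_1),\\
c_2&\equiv\tfrac12(T-5)P_2-TQ_1+R_{00}+7(4TP_3+5TQ_2-2R_{10}),\\
c_3&\equiv(T+1)P_3+(4T+1)Q_2-R_{10}+R_{01}.
\end{align*}
Multiplying out gives the listed values.

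It remains to compare this with $\Psi$. At $\infty$ the series $u$ spans $\ker N$, so $Fu=\lambda u$ for some $\lambda$. The eigenvalues of $F$ are then $\lambda,p\lambda,p^2\lambda,p^3\lambda$, and the pairing gives $\lambda=\pm1$. Thus $\Psi\omega$ provides a second expression for $\pm u(t)$ of the same kind.

The two expressions agree, because $u,\theta u,z,\theta z$ at $T$ are linearly independent over the overconvergent functions. Indeed, the relations among them form a proper subconnection of $\phi^*V\cong V$. It has unipotent monodromy, so it extends with logarithmic poles to $\PP^1$ by \cite[Theorem 6.4.5]{Ke}. It is therefore algebraic, and it vanishes since $\cL$ is irreducible.
\end{proof}

Put $Y=p\theta$, and let $\Lambda\subset\cV$ be spanned by $\omega,Y\omega,Y^2\omega,Y^3\omega$. Then $\phi^*\Lambda$ is stable under the connection and contains $\Psi\omega$, so it contains $\Psi\cV$. Since $\det\Psi$ is $p^6$ times a unit,
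\begin{equation}\label{lattice}
\Psi\cV=\phi^*\Lambda .
\end{equation}
At a point $t$ of good reduction we regard $\Psi$ as a map $V_t\to V_T$. Then $\Psi\omega\equiv C(Y)\omega$ modulo $p^4$, where
$$C(Y)=c_0+c_1Y+\frac{c_2-7c_3}{T}Y^2+\frac{c_3}TY^3 .$$
We set
$$\gamma=c_1/c_0,\qquad Z=2c_0(c_2-7c_3)-Tc_1^2,$$
so that
\begin{equation}\label{log}
\log\big(C(Y)/c_0\big)=\gamma Y+\frac{Z}{2Tc_0^2}Y^2+\cdots .
\end{equation}
Modulo $49$,
$$Z\equiv[0,9,18,29,17,36,40,33,44,5,48,4,36,21,18,28,5,34,9,28].$$

\begin{lemma}\label{mod7}
The following hold over $\FF_7$.
\begin{enumerate}
\item[\rm(i)] $c_0=th$, where $h=[1,3,6,3,5,1]$ is squarefree and prime to $t\Delta c_1$.
\item[\rm(ii)] $Z=2t\Delta^2(t^2+4t+1)(t+4)(t^2+3t+5)S$, where $S=t^6-t^5-t^4-t^3-t-1$. The last four factors are irreducible.
\item[\rm(iii)] The map $Z/c_0^2$ has ramification index at most $5$ at every point with $t\Delta h\ne0$.
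\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are direct calculations. For (iii), we have $\theta(Z/c_0^2)=-\Delta q/(th^3)$ with
$$q=[5,3,1,3,1,1,4,6,4,1,2,2,1,2,2,3,1,4,2,2].$$
Euclid's algorithm shows that the third and fourth derivatives of $q$ are coprime. So $q$ has no root of multiplicity $5$ or more.
\end{proof}

\section{Discs of good reduction}

In this section $t$ and $\Delta(t)$ are units, and $\tau\in\cO_0$ is the Teichm\"uller point of the disc of $t$.

\begin{lemma}\label{nonord}
If $c_0(\tau)\equiv0\bmod p$, then $V_t$ does not split.
\end{lemma}
\begin{proof}
By (\ref{lattice}) the image of $\Psi$ modulo $p$ is spanned by $\omega$. Here $\Psi\omega\equiv0$, so no slope is $0$. Similarly, the image of $p^{-1}\wedge^2\Psi$ modulo $p$ is spanned by $\omega\wedge\theta\omega$, and this vector is multiplied by $c_0\theta c_1+c_0^2-c_1\theta c_0$. By Lemma~\ref{mod7}(i), this factor is a unit at $\tau$ and at its conjugates. So the two smallest slopes have sum $1$, and both are less than $1$. By duality the other two exceed $2$. This contradicts Lemma~\ref{B}.
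\end{proof}

For the rest of the section $c_0(\tau)$ is a unit. The same description of $\Psi$ shows that the slopes $0$ and $3$ occur once each, and that the other two lie in $[1,2]$. Let $A$ be the flat plane with slopes $0$ and $3$. It is defined over $K_0$, and $\Psi A_t=A_{t^p}$. By Lemma~\ref{B}, if $V_t$ splits then $\omega\in A_t$.

Since $\Psi\theta^j\omega\equiv(\theta^jc_0)\omega$ modulo $p$, the solution $y$ of slope $0$ can be scaled to have the same $3$-jet at $\tau$ as $c_0$, modulo $p$. The corresponding flat section is proportional to $\{y,\omega\}$. So by (\ref{pairing}), at each $\cO_0$-point the line of slope $0$ is spanned by a vector
\begin{equation}\label{xi}
\xi=\theta^3\omega+\nu\,\theta^2\omega+\dots\in\cV,\qquad \nu\equiv-1+\frac{\theta\Delta}\Delta-\frac{\theta c_0}{c_0}\pmod p .
\end{equation}
We identify $\Lambda/p\Lambda$ with polynomials in $Y$ modulo $Y^4$. Then $p^3\xi$ reduces to $Y^3$. For integral $s$, parallel transport from $\tau e^{ps}$ to $\tau$ preserves $\Lambda$, and reduces to multiplication by $e^{sY}$. This follows from Taylor's formula, since $Y^n\omega\in p^{n-3}\Lambda$ for $n\ge4$.

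\subsection{Excluding ramified points}

\begin{proposition}\label{unram}
The disc contains at most one point $t\in\overline\QQ_7$ with $\omega\in A_t$, and such a point lies in $\cO_0$.
\end{proposition}
\begin{proof}
Write $t=\tau(1+x)$, and suppose first that $v(x)<1$. Consider the weaker condition that $A_t$ contains a vector congruent to $\omega$ modulo $p\cV_t$. Since $\Psi\omega\equiv c_0\omega$ modulo $p$, this condition passes from $t$ to $t^p$. While $v(x)<1/7$, that step multiplies $v(x)$ by $7$. So we may assume the weaker condition at a point with $1/7\le v(x)<1$.

Then $s=\log(1+x)$ is integral and $T=\tau^pe^{ps}$. Apply $\Psi$ and transport to $\tau^p$. By (\ref{lattice}) we obtain a vector of $A$ congruent to $C(Y)e^{sY}$ modulo $p\Lambda$. The reduction of $A\cap\Lambda$ at $\tau^p$ is a plane over $\cO_0/p$ containing $Y^3$. Hence
\begin{equation}\label{line}
\text{modulo }(p,Y^3),\quad C(Y)e^{sY}\text{ lies on a line defined over }\cO_0/p .
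\end{equation}
By (\ref{log}), the value of $Z/c_0^2$ at $t$ is therefore congruent modulo $p$ to an element of $\cO_0$, and so to its value at $\tau$. Lemma~\ref{mod7}(iii) gives $v(x)\ge1/5$.

As $1/5>1/6$, we now have $v(s-x)>v(x)$. Up to terms of valuation greater than $v(x)$, it follows that $C(Y)e^{sY}$ equals $\Psi\omega+x\Psi\theta\omega$, where both vectors are taken at $\tau$. The vectors $\omega,\theta\omega,\xi$ are independent modulo $p$. By (\ref{lattice}) so are their images in $\Lambda$, and $\Psi\xi$ reduces to a multiple of $Y^3$. Thus $\Psi\omega$ and $\Psi\theta\omega$ are independent modulo $(p,Y^3)$. Since $0<v(x)<1$, this contradicts (\ref{line}).

We have shown that $t=\tau e^{ps_0}$ with $s_0$ integral. The reduction of $A\cap\Lambda$ at $\tau$ is then spanned by $Y^3$ and $e^{\bar s_0Y}$. Choose a linear form $\Lambda_\tau\to\cO_0$ which kills $A\cap\Lambda$ and reduces to $\sum f_iY^i\mapsto f_1-\bar s_0f_0$. Its value on $\omega(\tau e^{ps})$ is a restricted power series over $\cO_0$ which reduces to $s-\bar s_0$. Such a series has exactly one integral zero, and this zero lies in $\cO_0$.
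\end{proof}

\subsection{Congruences modulo $49$}

\begin{lemma}\label{cong}
Put $X=c_0c_3+2c_1c_2$. If $t\in\cO_0$ and $\omega\in A_t$, then
$$\sigma(t)\equiv t^7(1+7\gamma(t)),\qquad Z(t)\equiv14\,\nu(t)^7X(t)\pmod{49}.$$
\end{lemma}
\begin{proof}
By conjugation $\omega\in A_{\sigma(t)}$, so this plane is spanned by $\omega$ and $\xi$. Write $T=\sigma(t)e^{p\delta}$ and
$$C(Y)e^{\delta Y}=c_0(1+E_1Y+E_2Y^2+E_3Y^3+\cdots).$$
Transporting $\Psi\omega$ to $\sigma(t)$ shows that $A_{\sigma(t)}$ contains a vector congruent to
$$\omega+pE_1\theta\omega+p^2E_2\theta^2\omega+p^3E_3\theta^3\omega\pmod{p^4}.$$
Comparison with (\ref{xi}) gives $E_1\equiv0$ and $E_2\equiv p\,\nu(t)^pE_3$ modulo $p^2$. As $E_1=\gamma+\delta$, the first congruence follows. By (\ref{log}) we have $E_2\equiv Z/(2Tc_0^2)$ modulo $p^2$. In particular $Tc_1^2\equiv2c_0c_2$ modulo $p$, and so
$$E_3\equiv\frac{c_3}{Tc_0}-\frac{\gamma^3}6\equiv\frac X{Tc_0^2}\pmod p.$$
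This gives the second congruence.
\end{proof}

\begin{proposition}\label{good}
The discs of good reduction contain at most two points at which $V_t$ splits.
\end{proposition}
\begin{proof}
By the preceding results, such a point is unramified and reduces to a root of one of the last four factors in Lemma~\ref{mod7}(ii). The first congruence of Lemma~\ref{cong} determines $t$ modulo $49$, since its right side depends only on $t$ modulo $7$. We can then evaluate both sides of the second congruence. For the factors of degree at most $2$ we obtain the following. All rows but one are computed in the residue field.
$$\begin{array}{l|ccc}
\text{factor}&t^2+4t+1&t+4&t^2+3t+5\\\hline
\gamma&t+2&6&2\\
\text{equation of $t$ mod }49&t^2-17t+1&t-10&t^2+10t+12\\
\nu^7&t+2&5&5t+2\\
X&6&1&5t+6\\\hline
Z/7&5t+3&5&2t+2\\
2\nu^7X&5t+3&3&5
\end{array}$$
For the factor $S$ we get $\gamma=[1,1,0,6,6,2]$, and the equation of $t$ modulo $49$ is
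$$t^6+6t^5+13t^4-t^3-21t^2-t+6.$$
Further $\nu^7=[4,0,1,3,6,0]$ and $X=[3,1,1,3,5,2]$, and
$$Z/7=[0,3,5,6,1,4],\qquad 2\nu^7X=[3,2,6,3,4,4].$$
So only the two roots of $t^2+4t+1$ remain. By Proposition~\ref{unram}, each of their discs contains at most one split point.
\end{proof}

The first column checks the calculation. Its equation is $t^2-66t+1$ modulo $49$ and its last two entries agree, as Proposition~\ref{exist} requires.

\section{Discs of bad reduction}

On the disc at $\infty$ we have $N^3\ne0$, so $\Sol$ is not a sum of two $N$-stable planes. Hence this disc contains no split point.

For $c=0,1,9,25$ put $x=t-c$ and use the lift $\phi(x)=x^p$. Let
$$(D_0,\dots,D_3)=\begin{cases}(1,\ \theta,\ t^{-1}\theta^2,\ \theta t^{-1}\theta^2)&c=0,\\(1,\ \partial,\ x\partial^2,\ \partial x\partial^2)&c\ne0.\end{cases}$$
In the basis $D_j\omega$, the operator $x\partial$ has a matrix over $\ZZ_7[[x]]$. Its constant term has square zero, and has rank $2$ if $c=0$ and rank $1$ otherwise.

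A change of lift preserves (\ref{lattice}), and does not change $\Psi$ modulo $p$. The matrix of $\Psi$ is analytic on the disc, so by the maximum principle (\ref{lattice}) holds over $\ZZ_7[[x]]$, with $\Lambda$ spanned by the $p^jD_j\omega$. Therefore
\begin{equation}\label{F}
Fy=\sum_{j=0}^3p^jh_j(x)\,(D_jy)^\sigma(x^p),\qquad h_j\in\ZZ_7[[x]],\quad h_0\equiv c_0\bmod p .
\end{equation}
For $c\neq0$ the series $h_0$ is a unit. For $c=0$ we have $h_j\equiv c_j$ modulo $p$ for all $j$.

For a power series put $v_\rho(\sum f_nx^n)=\min(v(f_n)+n\rho)$. We say that the series has a \emph{dominant term} at $\rho$ if the minimum is attained only once. It then has no zero of valuation $\rho$. We write $O(p^k)$ for a series with $v_\rho\ge k$.

The \emph{initial vector} of a solution $y$ consists of the constant terms of the parts of the $D_jy$ not involving $\log x$. If it is integral, the recursion for the coefficients shows that those of $x^n$ in the $D_jy$ have valuation at least $-3v(n!)$. So for $\rho\ge1$ the terms of degree at least $1$ are $O(p)$, and those of degree at least $2$ are $O(p^2)$.

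\begin{lemma}\label{newton}
Suppose that $Ff=\lambda f$ and $F(f\log x+g)=p\lambda(f\log x+g)$, where $f,g$ are power series and $v(\lambda)=1$. Suppose that $f$ has a dominant term at every $\rho\in[1/7,1)$ except one value $\rho_0$. Suppose also that $g$ has a dominant term at $\rho_0$, and that $v_{\rho_0}(g)\le v_{\rho_0}(f)$. Then $f$ and $g$ have no common zero with $0<v(x)<1$.
\end{lemma}
\begin{proof}
Let $\rho<1/7$. For $c\ne0$ we have $v_\rho(h_0)=0$, and $D_j$ lowers $v_{p\rho}$ by at most $jp\rho$. For $c=0$ we have $v_\rho(h_0)=\rho$; here $D_1$ does not lower $v_{p\rho}$, and $D_2,D_3$ lower it by at most $p\rho$. In both cases $h_0$ has a dominant term, and (\ref{F}) shows that $f$ equals $h_0f^\sigma(x^p)/\lambda$ up to terms of larger $v_\rho$.

If $v_{p\rho}(g)\le v_{p\rho}(f)$, then in the same sense $g$ equals $h_0g^\sigma(x^p)/(p\lambda)$, and so $v_\rho(g)\le v_\rho(f)$. By induction, $f$ has a dominant term at all $\rho<1$ except the $\rho_0/p^n$, and at these $g$ has one.
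\end{proof}

\subsection{The discs at $1$, $9$ and $25$}

\begin{proposition}\label{conifold}
These discs contain no point of $U$ at which $V_t$ splits.
\end{proposition}
\begin{proof}
The image of $N$ is spanned by a solution $f=x+\cdots$ with integral initial vector. We have $Ff=\lambda f$, and the pairing together with $NF=pFN$ gives $v(\lambda)=1$. Since $h_0$ is a unit, the slopes are $0,1,2,3$. So the plane $B$ would be spanned by $f$ and the eigenvector $f\log x+g$ of slope $2$.

On initial vectors, $F$ is an invertible integral matrix times $\mathrm{diag}(1,p,p^2,p^3)$. As its slopes are $0,1,2,3$, the eigenvector of slope $2$ is proportional to $(p^2*,\,p*,\,1,\,*)$, with each $*$ integral. The initial vector of $f\log x+g$ begins $(g_0,\,g_1+1,\,1)$. Hence it is integral, $g_0\equiv0\bmod p^2$, and $g_1\equiv-1\bmod p$.

The constant and linear terms of $Ff=\lambda f$ show that $h_1(0)\equiv0\bmod p$ and that $h_1'(0)$ is a unit. For $\rho\ge1/7$, equation (\ref{F}) gives
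$$\lambda f=h_0x^7+ph_1+O(p^2),\qquad p\lambda g=-h_0x^7+O(p^2).$$
So Lemma~\ref{newton} applies with $\rho_0=1/6$. For $\rho\ge1$ the term $x$ is dominant in $f$. Thus $f$ and $g$ have no common zero with $x\neq0$, and we conclude by Lemma~\ref{B}.
\end{proof}

\subsection{The disc at $0$}

\begin{proposition}\label{zero}
This disc contains at most one point of $U$ at which $V_t$ splits.
\end{proposition}
\begin{proof}
Suppose there is such a point. The plane $\ker N$ is Lagrangian, so $N$ is nonzero on both $B$ and $B^\perp$. Both therefore have slopes $1,2$. Hence for each $f\in\ker N$ there is a unique solution $f\log t+g$ in the part of slope $2$, and $g$ depends linearly on $f$. The initial vectors of $f$ and $f\log t+g$ are
$$(f_0,\,0,\,f_1,\,0)\quad\text{and}\quad(g_0,\,f_0,\,g_1+2f_1,\,f_1).$$
Modulo $7$ we have $h_0(0)\equiv0$, $h_0'(0)\equiv1$, $h_1(0)\equiv5$ and $h_2(0)\equiv1$.

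By (\ref{F}), the map $F/p$ preserves the lattice $L\subset\ker N$ given by $f_0\in p\cO_0$, $f_1\in\cO_0$. For $f\in L$, the part of $F(f\log t+g)$ without logarithm is $p^2g^*$, where $g^*$ is the series attached to $Ff/p$. Let $m$ be the minimum of $0$ and of all $v(g_1)$ for $f\in L$. The linear term of (\ref{F}) gives $v(g_0)\ge2+m$. The constant term then gives $5f_0/p+g_1+2f_1\equiv0$ modulo $p^{1+m}$. So $m=0$, and for all $f\in L$
\begin{equation}\label{g}
g_0\equiv0\bmod p^2,\qquad g_1\equiv2(f_0/p-f_1)\bmod p .
\end{equation}

Now let $f$ span $B\cap\ker N$, so that $Ff=\lambda f$ with $v(\lambda)=1$. The linear term of this equation gives $v(f_0)=1+v(f_1)$. We may therefore take $f=p\mu+t+\cdots$ with $\mu$ a unit. For $\rho\ge1/7$,
$$\lambda f=h_0\,(p\mu^\sigma+t^7)+O(p^2),$$
so $f$ has a dominant term for $1/7<\rho<1$. At $\rho=1/7$, equations (\ref{F}) and (\ref{g}) give
$$p\lambda g=g_1^\sigma h_0t^7+5p(g_1^\sigma+1)t^7+(\text{terms with }v_\rho>2).$$
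The term $t^8$ is dominant if $g_1$ is a unit, and $t^7$ is dominant otherwise. In both cases $v_\rho(g)\le0<v_\rho(f)$. By Lemma~\ref{newton}, a split point has $v(t)\ge1$. As $f(t)=0$, it is of the form $t=ps$ with $s$ a unit.

Finally, take the basis $f^{(0)}=p+0\cdot t+\cdots$, $f^{(1)}=t+\cdots$ of $L$, with attached series $g^{(0)},g^{(1)}$. Every split point is a zero of $f^{(0)}g^{(1)}-f^{(1)}g^{(0)}$. By (\ref{g}), at $t=ps$ this is $p^2$ times a restricted power series which reduces to $-2s(1+s)$. It has exactly one zero with $s$ a unit.
\end{proof}

This zero satisfies $t\equiv-7\bmod49$, which is a second check on Proposition~\ref{frob}.

\section{The split members of the pencil}

\begin{theorem}\label{main}
Let $K$ be a finite extension of $\QQ_7$ or a finitely generated extension of $\QQ$, and let $t\in K\setminus\{0,1,9,25\}$. Then $V_t$ splits if and only if $t=-7$ or $t=33\pm8\sqrt{17}$.
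\end{theorem}
\begin{proof}
The three values give splittings by Proposition~\ref{exist}. A finitely generated field embeds in a finite extension of $\QQ_7$, so for the converse it is enough to treat $t\in\overline\QQ_7$. There is no split point in the disc at $\infty$. By Propositions~\ref{good}, \ref{conifold} and \ref{zero}, there are at most three in the other discs.
\end{proof}

\begin{corollary}
Let $t\notin\{0,\,1,\,9,\,25,\,-7,\,33\pm8\sqrt{17}\}$.
\begin{enumerate}
\item[\rm(i)] If $t$ lies in a totally real number field $K$, then for no $\ell$ is the semisimplification of $H^3(X_t,\overline\QQ_\ell)$ over $K$ a sum of Tate twists of representations attached to Hilbert newforms of parallel weight.
\item[\rm(ii)] If $t\in\QQ$, then the $\ell$-adic representation $V_t$ is absolutely irreducible for every $\ell\ge5$.
\item[\rm(iii)] If $t\in\mathbb C$, then $H^{3,0}\oplus H^{0,3}$ is not cut out by an absolute Hodge class, and in particular not by an algebraic correspondence.
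\end{enumerate}
\end{corollary}
\begin{proof}
(i) Suppose otherwise. The representations in question are irreducible, so the semisimplification of $V_t$ is a sum of two of them. The Frobenius polynomials of $V_t$ do not depend on $\ell$ \cite{KM}, so we may take $\ell=7$. One constituent has weights $\{0,3\}$ at every embedding, and the other has weights $\{1,2\}$. A stable plane cannot be Lagrangian, since the quotient would then have the same weights. So $V_t\otimes\overline\QQ_7$ is the orthogonal sum of the two constituents. They are distinguished by their weights, and hence are defined over $\QQ_7$. This contradicts the theorem.

(ii) A geometric character over $\QQ$ has even weight. So if $V_t$ is reducible, it has two constituents of dimension $2$, with Hodge--Tate weights $\{0,3\}$ and $\{1,2\}$. As in (i) they are nondegenerate, and therefore odd. For $\ell\geq5$, every odd irreducible geometric two dimensional representation with distinct Hodge--Tate weights is modular up to twist \cite{Pa}. This contradicts (i).

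(iii) An absolute Hodge class is fixed by an open subgroup of the Galois group of $\QQ(t)$ \cite[Proposition 2.9]{De2}. Its image and the orthogonal complement of its image would split $V_t$.
\end{proof}

\begin{thebibliography}{GGKP}
\bibitem[Ba]{Ba} V.~Batyrev, Birational Calabi--Yau $n$-folds have equal Betti numbers, in \emph{New trends in algebraic geometry}, Cambridge Univ.\ Press, 1999.
\bibitem[BV]{BV} F.~Beukers, M.~Vlasenko, Dwork crystals III, Int.\ Math.\ Res.\ Not.\ (2023).
\bibitem[Bu]{Bu} A.~Buium, Geometry of $p$-jets, Duke Math.\ J.\ 82 (1996).
\bibitem[COES]{COES} P.~Candelas, X.~de la Ossa, M.~Elmi, D.~van Straten, A one parameter family of Calabi--Yau manifolds with attractor points of rank two, JHEP (2020), arXiv:1912.06146.
\bibitem[Co]{Co} R.~Coleman, Ramified torsion points on curves, Duke Math.\ J.\ 54 (1987).
\bibitem[De1]{De1} P.~Deligne, Un th\'eor\`eme de finitude pour la monodromie, in \emph{Discrete groups in geometry and analysis}, Birkh\"auser, 1987.
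\bibitem[De2]{De2} P.~Deligne, Hodge cycles on abelian varieties, in Lecture Notes in Math.\ 900, Springer, 1982.
\bibitem[Du]{Du} N.~Dummigan, Modularity of a certain ``rank-2 attractor'' Calabi--Yau threefold, arXiv:2602.20188.
\bibitem[Fa]{Fa} G.~Faltings, Almost \'etale extensions, Ast\'erisque 279 (2002).
\bibitem[Fu]{Fu} Y.~Fu, $p$-adic rigidity, supercongruences, and canonical lifts in Calabi--Yau families, arXiv:2609.36045.
\bibitem[GGKP]{GGKP} I.~Gaiur, V.~Golyshev, M.~Kerr, E.~Pichon-Pharabod, Hodge points from two-parameter Calabi--Yau motives, arXiv:2612.08930.
\bibitem[HV]{HV} K.~Hulek, H.~Verrill, On modularity of rigid and nonrigid Calabi--Yau varieties associated to the root lattice $A_4$, Nagoya Math.\ J.\ 179 (2005), 103--146.
\bibitem[HK]{HK} O.~Hyodo, K.~Kato, Semi-stable reduction and crystalline cohomology with logarithmic poles, Ast\'erisque 223 (1994).
\bibitem[KM]{KM} N.~Katz, W.~Messing, Some consequences of the Riemann hypothesis for varieties over finite fields, Invent.\ Math.\ 23 (1974).
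\bibitem[Ke]{Ke} K.~Kedlaya, Semistable reduction for overconvergent $F$-isocrystals I, Compos.\ Math.\ 143 (2007).
\bibitem[Me]{Me} C.~Meyer, \emph{Modular Calabi--Yau threefolds}, Fields Inst.\ Monogr.\ 22, 2005.
\bibitem[Ni]{Ni} W.~Nizio\l, Semistable conjecture via $K$-theory, Duke Math.\ J.\ 141 (2008).
\bibitem[Pa]{Pa} L.~Pan, The Fontaine--Mazur conjecture in the residually reducible case, J.\ Amer.\ Math.\ Soc.\ 35 (2022).
\bibitem[Ra]{Ra} M.~Raynaud, Courbes sur une vari\'et\'e ab\'elienne et points de torsion, Invent.\ Math.\ 71 (1983).
\bibitem[Ro]{Ro} A.~Robert, \emph{A course in $p$-adic analysis}, Springer, 2000.
\bibitem[Ve1]{Ve1} H.~Verrill, Root lattices and pencils of varieties, J.\ Math.\ Kyoto Univ.\ 36 (1996).
\bibitem[Ve2]{Ve2} H.~Verrill, Sums of squares of binomial coefficients, with applications to Picard--Fuchs equations, arXiv:math/0407327.
\bibitem[XW]{XW} Y.~Xiao, Z.~Wu, Rational Hodge splitting and Galois uniqueness for a Hulek--Verrill threefold, arXiv:2612.04977.
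\end{thebibliography}
\end{document}
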